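\documentclass[reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettered}{Theorem}
\renewcommand{\thelettered}{\Alph{lettered}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\one}{\boldsymbol{1}}
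\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\vS}{\boldsymbol{S}}
\newcommand{\vb}{\boldsymbol{\beta}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vo}{\boldsymbol{\omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aseq}{\overset{\mathrm{as}}{=}}
\newcommand{\tri}{\draw[gray,fill=gray!12] (90:1)--(210:1)--(330:1)--cycle;}
\newcommand{\medians}{\draw (90:1)--(270:0.5) (210:1)--(30:0.5) (330:1)--(150:0.5);}
\newcommand{\hexa}[3]{\draw[#1] (90:#2)--(150:#3)--(210:#2)--(270:#3)--(330:#2)--(30:#3)--cycle;}

\title[Irrational flows with three or more stopping points]{Almost sure limit sets of empirical measures for irrational flows with three or more stopping points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study reparametrisations of an irrational linear flow on the two-torus with $d\ge3$ stopping points of quadratic order. The set $\cL$ of limit points of the empirical measures of a typical orbit lies in the simplex spanned by the Dirac masses at the stopping points. Andersson and Guih\'eneuf asked, for $d=3$, whether $\cL$ is the whole simplex for almost every or for generic parameters, and what its dimension is otherwise. We answer all parts of this question, for every $d$. For any stopping points and almost every slope, $\cL$ is a star with $d$ arms. For any irrational slope and Baire generic stopping points, it is the whole simplex. For any irrational slope and almost every choice of stopping points, we compute $\cL$ explicitly from the continued fraction denominators $q_j$ of the slope. It then has dimension at most two, it is a star precisely when $\sum_j(\log q_{j+1}/\log q_j-1)^2$ converges, and it can be a web with infinitely many holes.
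\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article concerns the time averages of flows on the torus which are obtained by bringing an irrational linear flow to rest at finitely many points. A smooth system is said to have \emph{historic behaviour} if its time averages fail to converge on a set of positive Lebesgue measure. The classical examples are attracting heteroclinic cycles \cite{Gau92,Tak94} and certain quadratic maps \cite{HK90}. Irrational flows with several stopping points, which were introduced in this context by Andersson and Guih\'eneuf \cite{AG22}, provide transitive examples in which the phenomenon is governed by arithmetic.

Let $\T=\R/\Z$. We consider flows $(\Phi^T)_{T\in\R}$ on $\T^2$ of the following kind:
\begin{description}
\item[F1] the flow is generated by the vector field $\varphi\cdot(1,\alpha)$, where the \emph{slope} $\alpha$ is irrational;
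\item[F2] the function $\varphi\colon\T^2\to[0,\infty)$ is $C^2$, it vanishes at exactly $d$ points $\xi_1,\dots,\xi_d$, called the \emph{stopping points}, and its Hessian is positive definite at each of them.
\end{description}
For $y\in\T^2$ we define the \emph{empirical measures} and their weak-$*$ limit set by
\[
 e_T(y)\coloneqq\frac1T\int_0^T\delta_{\Phi^{T'}y}\,dT',
 \qquad
 \cL(y)\coloneqq\{\text{limit points of }e_T(y)\text{ as }T\to\infty\}.
\]
A typical orbit spends asymptotically all of its time near the stopping points, so that $\cL$ is a subset of the simplex spanned by $\delta_{\xi_1},\dots,\delta_{\xi_d}$. The problem is to say which subset it is.

For $d=2$ the simplex is a segment. In this case it was proved in \cite{AG22} that $\cL$ is non-trivial for almost every parameter $(\alpha,\xi_1,\xi_2)$, that it is the whole segment for generic parameters, and that it is a single point for a dense set of parameters. Kanigowski and Schindler \cite[Theorem 1.7]{KS25} then showed that $\cL$ is the whole segment for almost every parameter. Since $\cL$ is connected, on a segment it is determined by its two extreme points. For $d\ge3$ one has to understand instead how the visits to the different stopping points are synchronised, and to our knowledge $\cL$ has not been determined for either typical or generic parameters. Andersson and Guih\'eneuf \cite[Question 1.3]{AG22} ask whether, for three stopping points, $\cL$ is almost surely the whole simplex for a set of parameters of full measure, whether this holds for a generic set of parameters and, if not, what the dimension of $\cL$ is.

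We show that the answers are, respectively, no, yes and one. We also determine $\cL$ for each individual slope and almost every position of the stopping points. From now on $d\ge3$.

\medskip
\textbf{Notation.} We write $\|x\|$ for the distance from $x$ to $\Z$, $\{x\}$ for the fractional part, and $|A|$ for the Lebesgue measure of a set $A$. The symbol $a\ll b$ means $a=O(b)$, and $a\sim b$ means $a/b\to1$. An equality which holds for Lebesgue almost every initial point is written $\aseq$. The standard basis of $\R^d$ is $\vv_1,\dots,\vv_d$, its convex hull is $\cS$, and $\one=(1,\dots,1)$. For a non-zero $\vy\in[0,\infty)^d$ we let $[\vy]=\vy/(y_1+\dots+y_d)\in\cS$. Finally, we set
\begin{equation}\label{eq:Pi}
 \Pi(\vy)\coloneqq\frac{\sum_ic_iy_i\delta_{\xi_i}}{\sum_ic_iy_i},
 \qquad\text{where}\quad
 c_i\coloneqq\frac{2\pi}{\sqrt{\det D^2\varphi(\xi_i)}}.
\end{equation}
The map $\Pi$ is a diffeomorphism from $\cS$ onto the simplex spanned by the $\delta_{\xi_i}$, and it sends segments to segments.

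\subsection{Almost every slope}

Let $\cR\subset\cS$ be the \emph{star} formed by the $d$ segments which join the barycentre $[\one]$ to the vertices $\vv_1,\dots,\vv_d$.

\begin{theorem}\label{thm:star}
Let $\varphi$ be any function satisfying \textup{F2}. Then $\cL\aseq\Pi(\cR)$ for almost every slope $\alpha$.
\end{theorem}

\begin{remark}
Coates and Schindler \cite{CS26} obtained the same star, as well as higher-dimensional star-shaped limit sets, for intermittent maps with several neutral fixed points. They use the trimmed strong law of Aaronson and Nakada \cite{AN03}, whose mixing hypothesis fails for rotations. For a single singularity over almost every rotation, a trimmed strong law was proved by Auer and Schindler \cite{AS25}.
\end{remark}

\subsection{Every slope}\label{sec:every}

Fix now an irrational $\alpha$, let $q_j$ be the denominators of its convergents, and put
\begin{equation}\label{eq:r}
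 r_j\coloneqq\frac{\log q_{j+1}}{\log q_j}-1>0.
\end{equation}
The small and the large values of $r_j$ affect $\cL$ in different ways. The small values enter through the index
\begin{equation}\label{eq:N}
 \NN\coloneqq\min\Big\{k\ge1\colon\sum_{j\colon r_j<\eps}r_j^{\,k+1}<\infty\text{ for some }\eps>0\Big\},
\end{equation}
with $\min\emptyset=\infty$. Its role is analogous to that of the trimming index in \cite{AN03,CS26}. The large values enter through the sets
\[
 \Gamma\coloneqq\{\text{limit points of }(r_j)\text{ in }(0,\infty]\}
 \quad\text{and}\quad
 Z\coloneqq\Big\{\lfloor s\rfloor+\frac sr\colon s>0,\ r\in\Gamma\Big\},
\]
where $s/\infty=0$. Both sets are empty exactly when $\alpha$ has irrationality exponent $2$.

Let $E$ be the union of the edges of the cube $[0,1]^d$, that is, the set of points of the cube with at most one coordinate outside $\{0,1\}$. Let $E_k$ consist of the points of $E$ with at most $k$ non-zero coordinates. We define the \emph{web} of $\alpha$ by
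\begin{equation}\label{eq:web}
 \cW_\alpha\coloneqq
 \overline{\big\{[z\one+\vw]\colon z>0,\ \vw\in E_{\NN}\big\}}
 \ \cup\
 \overline{\big\{[z\one+\vw]\colon z\in Z,\ \vw\in E\setminus\{0\}\big\}}.
\end{equation}
The first of these two sets always contains $\cR$, and it equals $\cR$ when $\NN=1$. Our main result is the following.

\begin{theorem}\label{thm:web}
Let $\alpha$ be any irrational number. For almost every $(\xi_1,\dots,\xi_d)\in(\T^2)^d$, every flow satisfying \textup{F1--F2} with this slope and these stopping points has $\cL\aseq\Pi(\cW_\alpha)$.
\end{theorem}

\begin{corollary}\label{cor:shape}
In the setting of Theorem \ref{thm:web} the following hold almost surely.
\begin{enumerate}
\item $\cL=\Pi(\cR)$ if and only if $\sum_jr_j^2<\infty$.
\item $\cL$ has Hausdorff dimension one if $\NN=1$ and $\Gamma\subset\{\infty\}$, and two otherwise. In particular, if $d\ge4$, there is no slope for which $\cL$ is the whole simplex.
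\item If $d=3$, then $\cL$ is the whole triangle if and only if $\NN\ge2$ or $Z$ is dense in $[0,\infty)$.
\end{enumerate}
\end{corollary}

\begin{example}\label{ex:slopes}
If the partial quotients of $\alpha$ grow at most polynomially, then $r_j\ll(\log j)/j$ and $\cW_\alpha=\cR$. This covers almost every $\alpha$, all quadratic irrationals and the number $e$. To obtain other webs, take any sequence $\gamma_j\ge0$ and let the $(j+1)$st partial quotient be $\lceil q_j^{\gamma_j}\rceil$, so that $r_j=\gamma_j+O(1/j)$. Suppose that $d=3$ (see Figure \ref{fig:webs}).
\begin{itemize}
\item If $\gamma_j=j$, then $Z=\{0,1,2,\dots\}$. The web consists of the three medians and of a sequence of nested hexagons shrinking to the barycentre, the outermost being the boundary of the triangle.
\item If $\gamma_j$ is a positive constant, each hexagon is thickened to a ring. The web has non-empty interior and still has infinitely many holes.
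\item If $\gamma_j=j^{-1/k}$, then $\Gamma=\emptyset$ and $\NN=k$. For $k\ge2$ the web is the whole triangle.
\end{itemize}
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.85]
\begin{scope}
 \tri
 \draw[thick] (0,0)--(90:1) (0,0)--(210:1) (0,0)--(330:1);
 \node at (0,-0.75) {$\sum r_j^2<\infty$};
\end{scope}
\begin{scope}[shift={(2.1,0)}]
 \tri
 \foreach \m in {0,...,9}{
  \pgfmathsetmacro{\ra}{1/(3*\m+1)}\pgfmathsetmacro{\rb}{1/(3*\m+2)}
  \hexa{black}{\ra}{\rb}}
 \medians
 \node at (0,-0.75) {$r_j\to\infty$};
\end{scope}
\begin{scope}[shift={(4.2,0)}]
 \tri
 \foreach \m in {0,...,7}{
  \pgfmathsetmacro{\ra}{1/(3.75*\m+1)}\pgfmathsetmacro{\rb}{1/(3.75*\m+2)}
  \hexa{fill=gray!75}{\ra}{\rb}
  \pgfmathsetmacro{\ra}{1/(3.75*\m+1.75)}\pgfmathsetmacro{\rb}{1/(3.75*\m+2.75)}
  \hexa{fill=gray!12}{\ra}{\rb}}
 \medians
 \node at (0,-0.75) {$r_j\to4$};
\end{scope}
\begin{scope}[shift={(6.3,0)}]
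 \draw[fill=gray!75] (90:1)--(210:1)--(330:1)--cycle;
 \node at (0,-0.75) {$r_j\sim j^{-1/2}$};
\end{scope}
\end{tikzpicture}
\caption{The web $\cW_\alpha$, in black and dark grey, for $d=3$ and four types of slope.}
\label{fig:webs}
\end{figure}

\begin{remark}
The cube appears for a geometric reason. For a long time an orbit of the linear flow resembles a closed curve which winds $q_j$ times around the torus and drifts slowly sideways. The curve sweeps over the stopping points in cyclic order, and each crossing of $\xi_i$ adds the same amount, up to the factor $c_i$, to the time spent near $\xi_i$. The crossings take place one at a time, so the vector which counts them moves along the edges of a chain of cubes.
\end{remark}

\subsection{Generic stopping points}

The bound on the dimension in Corollary \ref{cor:shape} disappears if the stopping points are typical in the sense of Baire instead.

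\begin{theorem}\label{thm:generic}
Let $\alpha$ be any irrational number. For $(\xi_1,\dots,\xi_d)$ in a dense $G_\delta$ subset of $(\T^2)^d$, every flow satisfying \textup{F1--F2} with this slope and these stopping points has $\cL\aseq\Pi(\cS)$. The same conclusion holds for $(\alpha,\xi_1,\dots,\xi_d)$ in a dense $G_\delta$ subset of $\R\times(\T^2)^d$.
\end{theorem}

\begin{remark}
Exceptional positions have to be allowed in both Theorem \ref{thm:web} and Theorem \ref{thm:generic}, because there are parameters for which $\cL$ is a single point \cite{AG22}. We do not classify the limit sets at the exceptional positions.
\end{remark}

\subsection{Outline of the paper}

Section \ref{sec:results} states the counterparts of the three theorems for Birkhoff sums over a rotation. Section \ref{sec:sums} contains the main tool, an asymptotic formula for these sums which needs no Diophantine condition. The results for rotations are proved in Section \ref{sec:proofs} and transferred to flows in Section \ref{sec:flows}.

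\section{Statement of the results for rotations}\label{sec:results}

Let $\alpha$ be irrational. For $x\in\T$ and real $t>0$ put
\[
 S_t(x)\coloneqq\int_0^t\frac{dt'}{\|x+\lfloor t'\rfloor\alpha\|}.
\]
This is the Birkhoff sum of $1/\|\cdot\|$, interpolated linearly between integer times. We always discard the countably many $x$ on the orbit of $0$. For $\vx\in\T^d$ let $\vS_t(\vx)=(S_t(x_1),\dots,S_t(x_d))$ and
\[
 \Omega(\vx)\coloneqq\{\text{limit points of }[\vS_t(\vx)]\text{ as }t\to\infty\}\subset\cS.
\]
Being the limit set of a continuous curve in $\cS$, the set $\Omega(\vx)$ is compact and connected. It is unchanged when $\vx$ is replaced by $\vx+\alpha\one$.

\begin{lettered}\label{thm:A}
Let $(a_1,b_1),\dots,(a_d,b_d)$ be distinct points of $(0,1)\times\T$, and put $\beta_i=a_i\alpha-b_i$. Then $\Omega(x\one+\vb)=\cR$ for almost every $(\alpha,x)\in\R\times\T$.
\end{lettered}

\begin{lettered}\label{thm:B}
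For every irrational $\alpha$ we have $\Omega(\vx)=\cW_\alpha$ for almost every $\vx\in\T^d$.
\end{lettered}

\begin{lettered}\label{thm:C}
Let $\cG$ be the set of $(\alpha,\vb)\in(\R\setminus\Q)\times\T^d$ such that $\Omega(x\one+\vb)=\cS$ for almost every $x\in\T$. Then $\cG$ is a $G_\delta$ set, and $\{\vb\colon(\alpha,\vb)\in\cG\}$ is dense in $\T^d$ for every irrational $\alpha$.
\end{lettered}

\section{Birkhoff sums of \texorpdfstring{$1/\|x\|$}{1/||x||} over an arbitrary irrational rotation}\label{sec:sums}

Let $p_j/q_j$ be the convergents of $\alpha$. The index $j$ is always assumed to be sufficiently large. Write $q_j\alpha-p_j=\sigma_j\theta_j$ with $\sigma_j=\pm1$ and $\theta_j>0$, and set
\[
 \ell_j\coloneqq\log q_j,\qquad \Lambda_j\coloneqq q_{j+1}/q_j,\qquad \lambda_j\coloneqq\log\Lambda_j=r_j\ell_j.
\]
We use the standard facts (see \cite{Khi64})
\begin{equation}\label{eq:cf}
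 \frac1{2q_{j+1}}<\theta_j<\frac1{q_{j+1}},\qquad q_{j+2}\ge2q_j,\qquad \|k\alpha\|>\frac1{2q_j}\quad\text{for }0<k<q_j.
\end{equation}
In particular $\ell_j\gg j$ and $\sum_{i<j}q_i\ll q_j$. We also use the Denjoy--Koksma inequality (see \cite{Her79}): if $f\colon\T\to\R$ has bounded variation, then
\begin{equation}\label{eq:DK}
 \Big|\sum_{0\le k<q_j}f(x+k\alpha)-q_j\int_\T f\Big|\le\operatorname{Var}f\qquad\text{for all }x\in\T.
\end{equation}

\subsection{An asymptotic formula}

Define the \emph{phase} of $x$ at level $j$, the closest approach to the singularity before time $t$, and a periodic kernel by
\[
 u_j(x)\coloneqq\{-\sigma_jq_jx\},\qquad
 \Delta_t(x)\coloneqq\min_{0\le k<t}\|x+k\alpha\|,\qquad
 K_j(y)\coloneqq\min\big(\|y\|^{-1},\Lambda_j\big).
\]
If $x$ is uniformly distributed, then so is $u_j(x)$. Moreover
\begin{equation}\label{eq:phase}
 \|k\theta_j-u_j(x)\|=\|q_j(x+k\alpha)\|\le q_j\|x+k\alpha\|\qquad\text{for all }k\in\Z.
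\end{equation}
In \cite{AG22}, upper and lower bounds for $S_t$ are obtained by comparison with a rational rotation. We need a form of this comparison which identifies the main terms.

\begin{proposition}\label{prop:formula}
Let $t\ge q_j$ and $s=t\theta_j$. Then, with absolute implied constants,
\begin{align}
 \theta_jS_t(x)&\ge2s\ell_j-O(s+q_j\theta_j\ell_j),\label{eq:lower}\\
 \theta_jS_t(x)&=2s\ell_j+\int_0^sK_j\big(y-u_j(x)\big)\,dy+O\Big(s+q_j\theta_j\ell_j+\frac{(1+s)\theta_j}{\Delta_t(x)}\Big).\label{eq:formula}
\end{align}
\end{proposition}

\begin{proof}
We drop the index $j$ and write $u=u_j(x)$ and $\Delta=\Delta_t(x)$. Split $1/\|y\|=f(y)+g(y)$, where
\[
 f(y)=\min(1/\|y\|,2q),\qquad g(y)=(1/\|y\|-2q)_+.
\]
We have $\int f=2\ell+2$ and $\operatorname{Var}f\le4q$. By \eqref{eq:DK}, the sum of $f$ over any $q$ consecutive iterates is $2q\ell+O(q)$. As $f\ge0$, its contribution to $S_t(x)$ lies between those of $\lfloor t/q\rfloor$ and $\lceil t/q\rceil$ such blocks, and so equals $2t\ell+O(t+q\ell)$. This proves \eqref{eq:lower}.

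The contribution of $g$ differs from $\sum_{0\le k<t}g(x+k\alpha)$ by at most $1/\Delta$. Replacing $(\alpha,x,p)$ by $(-\alpha,-x,-p)$ if necessary, we may assume that $q\alpha=p+\theta$. Lift $x$ to $\R$ and write $qx=b-u$ with $b\in\Z$, so that $q(x+k\alpha)=b+kp+k\theta-u$. Let $G(y)=(1/|y|-2)_+$ for $y\in\R$. Since $g(y)=q\sum_{n\in\Z}G(qy-qn)$, we obtain
\[
 g(x+k\alpha)=q\sum_{m\equiv-b-kp\ (\mathrm{mod}\ q)}G(k\theta-u-m).
\]
For fixed $m$ the congruence restricts $k$ to exactly one residue class modulo $q$. Hence, with $\kappa=q\theta$,
\begin{equation}\label{eq:riemann}
 \theta\sum_{0\le k<t}g(x+k\alpha)=\sum_{m\in\Z}\kappa\sum_{y\in P_m}G(y),
\end{equation}
where $P_m$ is the intersection of an arithmetic progression of difference $\kappa$ with the interval $J_m=[-u-m,s-u-m)$. This interval has length $s\ge\kappa$, and $\kappa<1/\Lambda<2\kappa$ by \eqref{eq:cf}. If $y\in P_m$, then $y/q\equiv x+k\alpha$ modulo $1$ for some $0\le k<t$, and therefore $|y|\ge q\Delta$.

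Let $\widetilde G(y)=(\min(1/|y|,\Lambda)-2)_+$. The functions $G$ and $\widetilde G$ differ at no more than four points of $P_m$, and at each of these $\kappa G\le\theta/\Delta$. Next, every $y\in J_m$ is within distance $\kappa$ of a point of $P_m$, so that $q\Delta\le|y|+\kappa\le2\max(|y|,1/\Lambda)$. Thus $\widetilde G\le2/(q\Delta)$ on $J_m$. As $\widetilde G$ is monotone on each side of $0$, its Riemann sum over $P_m$ differs from its integral over $J_m$ by $O(\kappa\sup_{J_m}\widetilde G)$. It follows that
\[
 \kappa\sum_{y\in P_m}G(y)=\int_{J_m}\widetilde G+O(\theta/\Delta).
\]
The sum and the integral both vanish unless $J_m$ meets $(-\frac12,\frac12)$, which happens for at most $s+2$ values of $m$. Finally $\sum_m\widetilde G(y-m)=K(y)+O(1)$. Inserting this in \eqref{eq:riemann} gives \eqref{eq:formula}.
\end{proof}

\subsection{Removing the close visits}

Put
\[
 \eta_j\coloneqq\ell_j^{-3/4}\qquad\text{and}\qquad t_j\coloneqq q_j\ell_j^{1/8}.
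\]
We will apply Proposition \ref{prop:formula} at level $j$ for $t\in[t_j,t_{j+1}]$. Let $D_j$ be the set of $x\in\T$ which satisfy at least one of the following conditions:
\begin{enumerate}
\item[(i)] $\|q_jx\|\le2\eta_j$;
\item[(ii)] $t\Delta_t(x)\le\ell_j^{-7/8}$ for some $t\in[q_j,1/\theta_j]$;
\item[(iii)] $\Delta_{t_{j+1}}(x)\le\theta_j\ell_{j+1}^{-7/8}$.
\end{enumerate}

\begin{lemma}\label{lem:D}
We have $|D_j|\ll\eta_j$. Moreover, for every irrational $\alpha$,
\begin{equation}\label{eq:summable}
 \sum_j\eta_j^2<\infty\qquad\text{and}\qquad\sum_j\eta_j\min(1,r_j)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Condition (i) holds on a set of measure $4\eta_j$, and (iii) on a set of measure at most $2(t_{j+1}+1)\theta_j\ell_{j+1}^{-7/8}\ll\eta_{j+1}$. Suppose that (ii) holds, and let $\eps=\ell_j^{-7/8}$. If $t\le\eps/\theta_j$, then \eqref{eq:phase} gives $\|u_j(x)\|\le2\eps$, so (i) holds. The remaining values of $t$ are covered by $O(\log\ell_j)$ intervals $[T,2T]$ with $T\ge1$. For $t\in[T,2T]$ we get $\Delta_{2T}(x)\le\eps/T$, an event of measure at most $6\eps$. Since $\eps\log\ell_j\ll\eta_j$, the first claim follows.

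The first series converges because $\ell_j\gg j$. The second is dominated by a telescoping series, since
\[
 \eta_j-\eta_{j+1}=\eta_j\big(1-(1+r_j)^{-3/4}\big)\gg\eta_j\min(1,r_j).\qedhere
\]
\end{proof}

Let $\psi_j$ be the probability density on $\T$ which is proportional to $K_j$ on $\{\|y\|<\eta_j\}$ and vanishes elsewhere. Set
\[
 w_j(x,s)\coloneqq\int_0^{\{s\}}\psi_j\big(y-u_j(x)\big)\,dy\in[0,1].
\]
If $x\notin D_j$, then $2\eta_j<u_j(x)<1-2\eta_j$, and so
\begin{equation}\label{eq:step}
 w_j(x,s)=0\ \text{ if }\{s\}\le u_j(x)-\eta_j,
 \qquad
 w_j(x,s)=1\ \text{ if }\{s\}\ge u_j(x)+\eta_j.
\end{equation}
In between, $w_j$ increases continuously. One should think of $\lfloor s\rfloor+w_j(x,s)$ as the number of crossings of the singularity up to the rescaled time $s$.

\begin{proposition}\label{prop:stairs}
For $t\in[t_j,t_{j+1}]$ write $s=t\theta_j$ and $V(x)=\theta_jS_t(x)/(2\ell_j)$. As $j\to\infty$, uniformly in $t$ and $x$,
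\begin{align}
 V(x)&\ge(1-o(1))\,s&&\text{for all }x,\label{eq:V1}\\
 V(x)&=(1+o(1))\,\big(s+r_j\lfloor s\rfloor+r_jw_j(x,s)\big)&&\text{for }x\notin D_j,\label{eq:V2}\\
 V(x)&\le(1+o(1))\,s\,\big(1+3r_j/u_j(x)\big)&&\text{for }x\notin D_j.\label{eq:V3}
\end{align}
\end{proposition}

\begin{proof}
As $t\ge t_j$, we have $q_j\theta_j\ell_j\le s\ell_j^{7/8}$. So \eqref{eq:V1} follows from \eqref{eq:lower}.

Let $x\notin D_j$, $u=u_j(x)$ and $\chi=\lfloor s\rfloor+w_j(x,s)=\int_0^s\psi_j(y-u)\,dy$. By \eqref{eq:step}, $\chi=0$ if $s\le u/2$, and in any case $\chi\le s+1$. Hence
\begin{equation}\label{eq:chi}
 \chi\le3s/u\le2s/\eta_j,
\end{equation}
and \eqref{eq:V3} will follow from \eqref{eq:V2}. The integral of $K_j$ over $(-\eta_j,\eta_j)$ equals $2+2\log(\Lambda_j\eta_j)$ if $\Lambda_j\eta_j\ge1$. If $\Lambda_j\eta_j<1$, it is at most $2$, and $\lambda_j\le\log\ell_j$. In both cases it is $2\lambda_j+O(\log\ell_j)$. Since $K_j(y)\le1/\eta_j$ for $\|y\|\ge\eta_j$, we deduce from \eqref{eq:chi} that
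\[
 \int_0^sK_j(y-u)\,dy=2\lambda_j\chi+O\big(s\eta_j^{-1}\log\ell_j\big)=2\lambda_j\chi+o(s\ell_j).
\]
It remains to show that the last error term in \eqref{eq:formula} is $o(s\ell_j+\lambda_j\chi)$. If $s\le1$, it is at most $2s/(t\Delta_t(x))\le2s\ell_j^{7/8}$, because (ii) fails. If $s>1$, it is at most $2s\ell_{j+1}^{7/8}$, because (iii) fails. In this case $\chi\ge s/2$, so that $s\ell_j+\lambda_j\chi\ge s\ell_{j+1}/2$. This proves \eqref{eq:V2}.
\end{proof}

\subsection{A Borel--Cantelli lemma}

We call a set $B\subset\T$ \emph{$(q,C)$-regular} if it is a union of at most $q$ disjoint arcs and $|B\cap I|\le C|B|(|I|+2/q)$ for every arc $I$. By periodicity, the preimage of an interval under $u_j$ is $(q_j,1)$-regular.

\begin{lemma}\label{lem:BC}
Let $n\ge1$, and for $j$ in a set $J$ of indices let $A_j\subset\T^n$ be a product of $n$ sets which are $(q_j,C)$-regular. If $\sum_{j\in J}|A_j|=\infty$, then $|\limsup_{j\in J}A_j|\ge C^{-n}$.
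\end{lemma}

\begin{proof}
Let $i<j$. If $B$ is $(q_i,C)$-regular and $B'$ is $(q_j,C)$-regular, summing over the arcs of $B$ gives $|B\cap B'|\le C|B'|(|B|+2q_i/q_j)$. Hence $|A_i\cap A_j|\le C^n|A_j|(|A_i|+O(q_i/q_j))$. Write $\Sigma_M=\sum_{j\le M}|A_j|$, all indices being in $J$. As $\sum_{i<j}q_i\ll q_j$, we get
\[
 \sum_{i,j\le M}|A_i\cap A_j|\le C^n\Sigma_M^2+O(\Sigma_M).
\]
The Kochen--Stone inequality \cite{KS64} states that, when $\Sigma_M\to\infty$, the measure of $\limsup A_j$ is at least $\limsup_M\Sigma_M^2/\sum_{i,j\le M}|A_i\cap A_j|$. The lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}}\label{sec:proofs}

\subsection{A criterion for the star}

Suppose that $r_j\to0$. Then $\log t\sim\ell_j$ for $t\in[t_j,t_{j+1}]$, and \eqref{eq:V1} gives
\begin{equation}\label{eq:liminf}
 \liminf_{t\to\infty}\frac{S_t(x)}{t\log t}\ge2\qquad\text{for every }x.
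\end{equation}
By a theorem of Aaronson \cite{Aar77}, the Birkhoff sums $S_n$ of a non-negative, non-integrable function over an ergodic probability preserving map satisfy, for any positive sequence $(b_n)$, either $\liminf S_n/b_n=0$ almost everywhere or $\limsup S_n/b_n=\infty$ almost everywhere. In view of \eqref{eq:liminf}, almost every $x$ therefore satisfies
\begin{equation}\label{eq:limsup}
 \limsup_{t\to\infty}\frac{S_t(x)}{t\log t}=\infty.
\end{equation}
The next lemma passes from the vertices to the whole star by connectedness, as in \cite[Section 4.3]{CS26}.

\begin{lemma}\label{lem:star}
Suppose that $r_j\to0$, that each of $x_1,\dots,x_d$ satisfies \eqref{eq:limsup}, and that the second largest of the numbers $S_t(x_1),\dots,S_t(x_d)$ is at most $(2+o(1))t\log t$. Then $\Omega(\vx)=\cR$.
\end{lemma}

\begin{proof}
By \eqref{eq:liminf}, the $d-1$ smallest coordinates of $\vS_t(\vx)$ are all asymptotic to $2t\log t$. Hence $\Omega(\vx)\subset\cR$, and by \eqref{eq:limsup} every vertex $\vv_i$ belongs to $\Omega(\vx)$. The only connected subset of $\cR$ containing all the vertices is $\cR$ itself.
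\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Almost every $\alpha$ has irrationality exponent $2$, that is, $r_j\to0$. By Fubini's theorem, each $x_i=x+\beta_i$ satisfies \eqref{eq:limsup} for almost every $(\alpha,x)$. We verify the remaining hypothesis of Lemma \ref{lem:star} by the truncation argument of Diamond and Vaaler \cite{DV86}.

Let $\alpha$ be uniformly distributed on a unit interval, let $x$ be uniform on $\T$ and independent of $\alpha$, and put
\[
 y_{i,k}=x_i+k\alpha=x+(k+a_i)\alpha-b_i\in\T.
\]
Each $y_{i,k}$ is uniform and independent of $\alpha$. For $k\ne k'$ the difference $y_{i,k}-y_{i,k'}=(k-k')\alpha$ is uniform too, so for fixed $i$ the $y_{i,k}$ are pairwise independent. For $i\ne i'$ we have $y_{i,k}-y_{i',k'}=c\alpha-b_i+b_{i'}$ with $c=k-k'+a_i-a_{i'}$. If $c=0$, then $a_i=a_{i'}$, and this difference is the non-zero constant $b_{i'}-b_i$. The other possible values of $c$ are bounded away from zero, so for them the difference has a uniformly bounded density. Consequently, for all small $\eps$ and uniformly in $k$ and $k'$,
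\begin{equation}\label{eq:pair}
 \Prob\big(\|y_{i,k}\|<\eps,\ \|y_{i',k'}\|<\eps\big)\ll\eps^2\qquad(i\ne i').
\end{equation}

Fix $\gamma>1$, and let $n_m=\lceil\gamma^m\rceil$, $Q_m=n_mm^{3/4}$ and
\[
 Y_{i,m}=\sum_{0\le k<n_m}\min\big(\|y_{i,k}\|^{-1},Q_m\big).
\]
The mean of $Y_{i,m}$ is asymptotic to $2n_m\log n_m$ and its variance is at most $4n_mQ_m$. By Chebyshev's inequality,
\[
 \Prob(Y_{i,m}>2\gamma n_m\log n_m)\ll m^{-5/4}.
\]
By \eqref{eq:pair}, the probability that $Y_{i,m}\ne S_{n_m}(x_i)$ for two different indices $i$ is $O(n_m^2/Q_m^2)=O(m^{-3/2})$. Both bounds are summable. So almost surely, for all large $m$, the second largest of the $S_{n_m}(x_i)$ is at most $2\gamma n_m\log n_m$. Since $S_t$ increases with $t$, the second largest of the $S_t(x_i)$ is at most $(2\gamma^2+o(1))t\log t$. Letting $\gamma\downarrow1$ along a sequence completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:B}: the limit set lies in the web}

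Fix $\alpha$, and write $u_{j,i}=u_j(x_i)$. If $\NN<\infty$, fix $\eps_0>0$ such that $\sum_{r_j<\eps_0}r_j^{\NN+1}<\infty$. The following lemma says that, in the long run, neither a close visit nor a crossing in progress can interfere with a significant crossing in another coordinate.

\begin{lemma}\label{lem:separate}
For almost every $\vx\in\T^d$ and every $M\ge1$, the following hold for all sufficiently large $j$.
\begin{enumerate}
\item\label{it:one} At most one of the points $x_i$ belongs to $D_j$.
\item\label{it:apart} If $u_{j,i}\le Mr_j$ and $i'\ne i$, then $x_{i'}\notin D_j$ and $|u_{j,i}-u_{j,i'}|>2\eta_j$.
\item\label{it:count} If $\NN<\infty$ and $r_j<\eps_0$, then $u_{j,i}\le Mr_j$ for at most $\NN$ indices $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to consider integers $M$. The $x_i$ are independent, so by Lemma \ref{lem:D} the three statements fail with probabilities $O(\eta_j^2)$, $O(\eta_j\min(1,r_j))$ and $O(r_j^{\NN+1})$ respectively, the last only when $r_j<\eps_0$. These are summable by \eqref{eq:summable} and the choice of $\eps_0$.
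\end{proof}

\begin{proposition}\label{prop:upper}
For almost every $\vx$ we have $\Omega(\vx)\subset\cW_\alpha$. If $\NN=1$ and $\Gamma=\emptyset$, then $\Omega(\vx)=\cR=\cW_\alpha$ for almost every $\vx$.
\end{proposition}

\begin{proof}
Let $\vx$ be as in Lemma \ref{lem:separate}, and let $t\to\infty$ along a sequence for which $[\vS_t(\vx)]$ tends to some $\vy$. Choose $j$ with $t\in[t_j,t_{j+1}]$, and let $s$ and $V$ be as in Proposition \ref{prop:stairs}. Passing to a subsequence, we may assume that $r_j\to r\in[0,\infty]$, that each ratio $u_{j,i}/r_j$ converges in $[0,\infty]$, and that the set of $i$ with $x_i\in D_j$ is constant. Let
\[
 I=\{i\colon x_i\in D_j\ \text{ or }\ \lim u_{j,i}/r_j<\infty\}.
\]
By \eqref{eq:V1} and \eqref{eq:V3},
\begin{equation}\label{eq:inactive}
 V(x_i)\sim s\qquad\text{for }i\notin I.
\end{equation}
If $I$ has at most one element, then $\vy\in\cR$ by \eqref{eq:V1} and \eqref{eq:inactive}.

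Suppose that $I$ has at least two elements. Then no $x_i$ belongs to $D_j$. Indeed, if $x_i\in D_j$, then by Lemma \ref{lem:separate}(\ref{it:one}) any other $i'\in I$ has $u_{j,i'}/r_j$ bounded, contradicting Lemma \ref{lem:separate}(\ref{it:apart}). So there is an $M$ with $u_{j,i}\le Mr_j$ for all $i\in I$, and \eqref{eq:V2} gives, for every $i$,
\begin{equation}\label{eq:zw}
 V(x_i)\sim r_j(z+w_i),\qquad\text{where}\quad z=\lfloor s\rfloor+s/r_j,\quad w_i=w_j(x_i,s).
\end{equation}
By \eqref{eq:step} and Lemma \ref{lem:separate}(\ref{it:apart}), at most one of the $w_i$ with $i\in I$ lies outside $\{0,1\}$. If $z$ is unbounded, then $\vy=[\one]\in\cR$. We may therefore assume that $z$, and hence $s$, is bounded.

\textbf{Case 1: $r=0$.} Then $s\to0$, so that eventually $s=r_jz$. By \eqref{eq:inactive}, the relation \eqref{eq:zw} remains true if we replace $w_i$ by $0$ for $i\notin I$. By Lemma \ref{lem:separate}(\ref{it:count}), the resulting vector $\vw$ belongs to $E_\NN$. Thus $\vy=\lim[z\one+\vw]$ lies in the first set in \eqref{eq:web}.

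\textbf{Case 2: $r>0$.} Then $r\in\Gamma$ and $I=\{1,\dots,d\}$, so $\vw\in E$. We may assume that $\vw\to\vw_\infty\in E$. If $\vw_\infty=0$, then eventually $\vw\in E_1$, and $\vy\in\cR$. Otherwise put $z'=\lfloor s\rfloor+s/r\in Z$. Since $z-z'\to0$, the point $\vy=\lim[z'\one+\vw_\infty]$ lies in the second set in \eqref{eq:web}.

This proves the inclusion. Finally, let $\NN=1$ and $\Gamma=\emptyset$. Then $r_j\to0$, and Lemma \ref{lem:separate}(\ref{it:count}) excludes the possibility that $I$ has two or more elements. By \eqref{eq:inactive}, every sequence $t\to\infty$ therefore has a subsequence along which $d-1$ of the $S_t(x_i)$ are asymptotic to $2t\log t$. Lemma \ref{lem:star} now gives $\Omega(\vx)=\cR$ almost everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}: the web lies in the limit set}

For $k\le d$, let $H_k\subset E_k$ be the path along the edges of the cube with successive vertices
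\[
 0,\quad\vv_1,\quad\vv_1+\vv_2,\quad\dots,\quad\vv_1+\dots+\vv_k.
\]
Every point of $E_k$ lies on $H_k$ after a permutation of the coordinates. Lebesgue measure on $\T^d$ is invariant under such permutations, so it suffices to treat $\vw\in H_k$. We use the following consequence of \eqref{eq:step} and the continuity of $w_j$.

\begin{lemma}\label{lem:sweep}
Suppose that no $x_i$ belongs to $D_j$, and let $0<s_1<s_2<1$. Suppose that the intervals $[u_{j,i}-\eta_j,u_{j,i}+\eta_j]$ with $i\le k$ are disjoint, arranged in increasing order and contained in $[s_1,s_2]$, and that those with $i>k$ lie to the right of $s_2$. Then $(w_j(x_i,s))_{i\le d}$ traverses $H_k$ as $\{s\}$ increases from $s_1$ to $s_2$.\qed
\end{lemma}

\begin{proposition}\label{prop:small}
If $\NN\ge2$, then $\Omega(\vx)$ contains the first set in \eqref{eq:web} for almost every $\vx$.
\end{proposition}

\begin{proof}
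Let $k=\min(\NN,d)\ge2$. By \eqref{eq:N}, $\sum_{r_j<\eps}r_j^k=\infty$ for every $\eps>0$. Taking a union of suitable finite blocks of indices, we find a set $J$ along which $r_j\to0$ and $\sum_{j\in J}r_j^k=\infty$. As $\sum_j\ell_j^{-4/3}<\infty$, we may also assume that $r_j\ge\ell_j^{-2/3}$ on $J$. In particular $\eta_j=o(r_j)$ and $\Lambda_j\ge\exp(\ell_j^{1/3})$ along $J$.

Fix rationals $0<z_1<z_2$ and disjoint, non-degenerate closed intervals $I_1<\dots<I_k$ in $(z_1,z_2)$. For $j\in J$ let
\[
 A_j=\big\{\vx\colon u_{j,i}\in r_jI_i\text{ for }i\le k,\ \ u_{j,i}\ge\tfrac12\text{ for }i>k\big\}.
\]
Then $|A_j|\gg r_j^k$, so by Lemma \ref{lem:BC} almost every $\vx$ belongs to infinitely many $A_j$. Consider a large such $j$. Lemma \ref{lem:separate}(\ref{it:apart}), applied with $i=1$ and with $i=2$, shows that no coordinate of $\vx$ lies in $D_j$. Hence Lemma \ref{lem:sweep} applies with $[s_1,s_2]=[r_jz_1,r_jz_2]$. For $s$ in this interval, the time $t=s/\theta_j$ satisfies
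\[
 t_j\le z_1r_j\Lambda_jq_j\le t\le2q_{j+1}\le t_{j+1},
\]
so \eqref{eq:V2} is valid. It follows that for every $\vw\in H_k$ there is a $z\in[z_1,z_2]$ with $[z\one+\vw]\in\Omega(\vx)$. As $z_1$ and $z_2$ were arbitrary and $\Omega(\vx)$ is closed, the proposition follows.
\end{proof}

\begin{proposition}\label{prop:large}
If $\Gamma\ne\emptyset$, then $\Omega(\vx)$ contains both $\cR$ and the second set in \eqref{eq:web} for almost every $\vx$.
\end{proposition}

\begin{proof}
Let $r$ belong to a countable dense subset of $\Gamma$, and let $J$ be an infinite set of indices along which $r_j\to r$. Fix an integer $m\ge0$, rationals $0<s_1<s_2<1$ and disjoint, non-degenerate closed intervals $I_1<\dots<I_d$ in $(s_1,s_2)$. The sets $A_j=\{\vx\colon u_{j,i}\in I_i\text{ for all }i\}$ all have the same positive measure. By Lemma \ref{lem:BC}, almost every $\vx$ belongs to $A_j$ for infinitely many $j\in J$. For large such $j$, no $x_i$ lies in $D_j$ by Lemma \ref{lem:separate}(\ref{it:apart}), and Lemma \ref{lem:sweep} applies with $k=d$. For $s\in[m+s_1,m+s_2]$, the time $t=s/\theta_j$ satisfies
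\[
 t_j\le s_1q_j^{1+r_j}\le t\le2(m+1)q_{j+1}\le t_{j+1}.
\]
By \eqref{eq:V2}, for every non-zero $\vw\in H_d$ there is an $s\in[m+s_1,m+s_2]$ with $[(m+s/r)\one+\vw]\in\Omega(\vx)$. Varying $r$, $m$, $s_1$ and $s_2$ and taking the closure, we obtain the second set in \eqref{eq:web}.

To obtain $\cR$, take $m=0$ and consider the first edge of $H_d$. While this edge is traversed, \eqref{eq:V2} gives
\[
 [\vS_t(\vx)]=[\one+\tau\vv_1]+o(1),\qquad\text{where}\quad\tau=r_jw_j(x_1,s)/s.
\]
The number $\tau$ moves continuously from $0$ to at least $r_j/s_2$. Hence $[\one+\tau\vv_1]\in\Omega(\vx)$ for $0\le\tau<r/s_2$. Letting $s_2\to0$ gives the whole segment from $[\one]$ to $\vv_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Proposition \ref{prop:upper} gives one inclusion, and it settles the case $\NN=1$, $\Gamma=\emptyset$. In the other cases the reverse inclusion follows from Propositions \ref{prop:small} and \ref{prop:large}, since the first set in \eqref{eq:web} is $\cR$ when $\NN=1$.
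\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

We now choose $\vb$ so that the coincidences excluded by Lemma \ref{lem:separate} do occur. Depending on $\alpha$, we arrange either simultaneous crossings or simultaneous close visits.

\begin{lemma}\label{lem:dense}
Let $\alpha$ be irrational and let $U$ be a non-empty, relatively open subset of $\cS$. There is a dense set of $\vb\in\T^d$ such that $\Omega(x\one+\vb)$ meets $U$ for almost every $x$.
\end{lemma}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $U$ run through a countable base of non-empty open subsets of $\cS$, and put
\[
 F_{U,n}(\alpha,\vb)=\big|\{x\colon[\vS_t(x\one+\vb)]\in U\text{ for some }t>n\}\big|.
\]
Given $(\alpha,\vb)$, for every $t$ and all but countably many $x$ the vector $\vS_t(x\one+\vb)$ depends continuously on the parameters at $(\alpha,\vb)$. By Fatou's lemma, $F_{U,n}$ is lower semicontinuous. So $\cG_U=\bigcap_{n,m\ge1}\{F_{U,n}>1-1/m\}$ is a $G_\delta$ set, and so is $\cG=\bigcap_U\cG_U$. By Lemma \ref{lem:dense}, the section of each $\cG_U$ over any irrational $\alpha$ is dense. By Baire's theorem the same is true of $\cG$.
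\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dense}]
Fix a non-empty open box $B\subset\T^d$ and a vector $\vo\in(0,\frac13)^d$ with $[\vo]\in U$, and let $0<\eps<\frac14$. We will find $\vb\in B$ and a set of $x$ of positive measure for which $\Omega(x\one+\vb)$ contains a point within $O(\eps)$ of $[\vo]$, with an implied constant depending only on $\vo$. For small $\eps$ this point lies in $U$. The set of $x$ for which $\Omega(x\one+\vb)$ meets $U$ is invariant under the rotation, so it then has full measure by ergodicity.

Let $L=\{j\colon\Lambda_j>\ell_j^2\}$ and $\bar r_j=\min(1,r_j)$. Below, $j_0$ is large in terms of $B$, $\vo$ and $\eps$.

\textbf{Case 1: $\sum_{j\in L}\bar r_j=\infty$.} Let $J=\{j\in L\colon j\ge j_0\}$ and $\gamma_{j,i}=\bar r_j\Lambda_j^{-\omega_i}$. For $j\in J$ we have $\bar r_j\ge1/\ell_j\ge\Lambda_j^{-1/2}$, and hence
\[
 \Lambda_j^{-5/6}\le\gamma_{j,i}\le\tfrac18.
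\]
The set of $\beta\in\T$ with $u_j(\beta)\in[\gamma_{j,i},2\gamma_{j,i}]$ is a $1/q_j$-periodic union of closed arcs of length $\gamma_{j,i}/q_j\ge2/q_{j+1}$. Each of them therefore contains one of the corresponding arcs for the next index in $J$. Intersecting nested arcs, we find $\vb\in B$ such that
\[
 u_j(\beta_i)\in[\gamma_{j,i},2\gamma_{j,i}]\qquad\text{for all }j\in J\text{ and all }i.
\]
By Lemma \ref{lem:BC}, almost every $x$ satisfies $u_j(x)\in[\eps\bar r_j/2,\eps\bar r_j]$ for infinitely many $j\in J$. For such $j$, take $s=u_j(x)$ and $t=s/\theta_j\ge\frac\eps2\Lambda_j^{1/2}q_j\ge q_j$. Fix $i$ and write $\gamma=u_j(\beta_i)$, so that $u_j(x+\beta_i)=s+\gamma<\frac12$. By \eqref{eq:phase}, $q_j\Delta_t(x+\beta_i)\ge\gamma\ge1/\Lambda_j$. As also $q_j\theta_j\ell_j\le\ell_j/\Lambda_j\le1$, the error term in \eqref{eq:formula} is $O(1)$, and
\[
 \theta_jS_t(x+\beta_i)=2s\ell_j+\log(1+s/\gamma)+O(1).
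\]
Here $s\ell_j\le\eps\lambda_j$ and $\frac\eps4\Lambda_j^{\omega_i}\le s/\gamma\le\eps\Lambda_j^{\omega_i}$. Since $\lambda_j\to\infty$ along $J$, we conclude that
\[
 \theta_jS_t(x+\beta_i)/\lambda_j=\omega_i+O(\eps)+o(1),
\]
as required.

\textbf{Case 2: $\sum_{j\in L}\bar r_j<\infty$.} Then also $\sum_{j\in L}r_j<\infty$. Starting from $j_0$, define $j_{n+1}=m+2$, where $m$ is the least index with $q_m\ge q_{j_n}\ell_{j_n}^2$, and let $J=\{j_n\colon n\ge0\}$. We claim that
\begin{equation}\label{eq:diverge}
 \sum_{j\in J}1/\ell_j=\infty.
\end{equation}
By concavity, $\log\log\ell_{j+1}-\log\log\ell_j\le\lambda_j/(\ell_j\log\ell_j)$. This is at most $2/\ell_j$ if $j\notin L$, and at most $r_j$ if $j\in L$. In the same way, the minimality of $m$ gives $\log\log\ell_{m-1}-\log\log\ell_{j_n}\le2/\ell_{j_n}$. Adding the three steps from $m-1$ to $m+2$, we get
\[
 \log\log\ell_{j_{n+1}}-\log\log\ell_{j_n}\le\frac8{\ell_{j_n}}+\sum_{j\in L,\ j_n\le j<j_{n+1}}r_j.
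\]
The sum over $n$ of the left-hand side is infinite, which proves \eqref{eq:diverge}.

Put $h_j=\eps/(q_j\ell_j)$. For $j\in J$ and each $i$, consider the closed arcs
\begin{equation}\label{eq:arcs}
 \big[h_j/\omega_i,\ h_j/\omega_i+\eps h_j\big]-k\alpha,\qquad0\le k<q_{j-2}.
\end{equation}
By \eqref{eq:DK}, their left endpoints meet every arc of length $3/q_{j-2}$. So every arc of length $4/q_{j-2}$ contains one of them. For $j=j_n$ their length is $\eps^2/(q_{j_n}\ell_{j_n})\ge4/q_{j_{n+1}-2}$. Intersecting nested arcs again, we find $\vb\in B$ such that, for all $j\in J$ and all $i$, the point $\beta_i$ lies in one of the arcs \eqref{eq:arcs}, say the one with $k=k_{j,i}$.

Now let
\[
 A_j=\bigcup_{0\le k<q_j/2}\big([0,\eps h_j]-k\alpha\big).
\]
These arcs are disjoint by \eqref{eq:cf}, so $|A_j|\ge\eps h_jq_j/2=\eps^2/(2\ell_j)$. For any arc $I$, \eqref{eq:DK} gives $|A_j\cap I|\le\eps h_j(q_j|I|+2)$, so $A_j$ is $(q_j,2)$-regular. By \eqref{eq:diverge} and Lemma \ref{lem:BC}, the points which belong to $A_j$ for infinitely many $j\in J$ form a set of measure at least $\frac12$.

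Let $x\in[0,\eps h_j]-k\alpha$ with $j\in J$ and $0\le k<q_j/2$. Then $k+k_{j,i}<q_j$, and
\[
 x+\beta_i+(k+k_{j,i})\alpha\in\big[h_j/\omega_i,\ h_j/\omega_i+2\eps h_j\big].
\]
This iterate contributes $(\omega_i+O(\eps))/h_j$ to $S_{q_j}(x+\beta_i)$. By \eqref{eq:cf}, the other $q_j-1$ iterates are at distance at least $1/(4q_j)$ from $0$. Applying \eqref{eq:DK} to $\min(1/\|\cdot\|,4q_j)$, we see that together they contribute $O(q_j\ell_j)=O(\eps/h_j)$. Thus $h_jS_{q_j}(x+\beta_i)=\omega_i+O(\eps)$ for every $i$, as required.
\end{proof}

\section{Proofs of Theorems \ref{thm:star}, \ref{thm:web} and \ref{thm:generic}}\label{sec:flows}

\subsection{From the flow to the rotation}

For two stopping points the following reduction is due to Andersson and Guih\'eneuf \cite[Sections 2 and 3]{AG22}. We give a proof in the form that we need.

\begin{proposition}\label{prop:reduce}
Assume \textup{F1--F2}. Suppose that $\xi_i=(a_i,b_i)$ with $a_i\in(0,1)$, and that the points $\beta_i=a_i\alpha-b_i\in\T$ are distinct. Then $\cL((0,x))=\Pi(\Omega(x\one+\vb))$ for all but countably many $x\in\T$.
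\end{proposition}

\begin{proof}
By the \emph{turn} from $y\in\T\setminus\{-\beta_1,\dots,-\beta_d\}$ we mean the orbit segment $\{(a,y+a\alpha)\colon0\le a\le1\}$. Its duration is
\[
 \tau(y)=\int_0^1\frac{da}{\varphi(a,y+a\alpha)}.
\]
Near $\xi_i$ use the coordinates $(a,b)\mapsto\xi_i+(a,b+a\alpha)$, in which the turn from a point $y$ close to $-\beta_i$ is the line $b=y+\beta_i$. These coordinates preserve area, so $\varphi=Q_i(a,b)+o(a^2+b^2)$ for a positive definite quadratic form $Q_i$ of determinant $\frac14\det D^2\varphi(\xi_i)$. Substituting $a=|b|a'$ and using dominated convergence, we obtain
\[
 \lim_{y\to-\beta_i}\|y+\beta_i\|\,\tau(y)=\int_\R\frac{da'}{Q_i(a',\pm1)}=\frac{\pi}{\sqrt{\det Q_i}}=c_i.
\]

Fix a continuous function $f$ on $\T^2$ and $\eps>0$. Because the $\beta_i$ are distinct, the turn from a point $y$ close to $-\beta_i$ spends all but a bounded amount of time in the set where $|f-f(\xi_i)|<\eps$. Away from the points $-\beta_i$ the function $\tau$ is bounded. Hence, uniformly in $y$ and in $\vartheta\in[0,1]$,
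\[
 \int_0^{\vartheta\tau(y)}f\big(\Phi^T(0,y)\big)\,dT=\vartheta\sum_{i=1}^d\frac{c_if(\xi_i)+O(\eps)}{\|y+\beta_i\|}+O_\eps(1).
\]
Let $x$ be such that no $x+\beta_i$ is on the orbit of $0$. The function $T(t)=\int_0^t\tau(x+\lfloor t'\rfloor\alpha)\,dt'$ is a homeomorphism of $[0,\infty)$. Summing over the turns, the last of which may be incomplete, we get for $t\ge1$
\[
 \int_0^{T(t)}f\big(\Phi^T(0,x)\big)\,dT=\sum_{i=1}^d\big(c_if(\xi_i)+O(\eps)\big)S_t(x+\beta_i)+O_\eps(t).
\]
By \eqref{eq:V1}, $S_t(x+\beta_i)/t\to\infty$. Dividing by the same formula for $f\equiv1$, and letting first $t\to\infty$ and then $\eps\to0$, we find that $e_{T(t)}((0,x))-\Pi([\vS_t(x\one+\vb)])$ tends weakly to zero. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:star}, \ref{thm:web} and \ref{thm:generic}]
The set $\cL$ is constant along orbits. Almost every orbit reaches the circle $\{0\}\times\T$, and the orbits through a null subset of this circle form a null subset of $\T^2$. So it is enough to determine $\cL((0,x))$ for almost every $x$.

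For Theorem \ref{thm:star}, translate the coordinates so that no $\xi_i$ lies on this circle. The $\beta_i$ are then distinct for all but countably many $\alpha$, and we apply Proposition \ref{prop:reduce} and Theorem \ref{thm:A}.

For the other two theorems, note that the hypotheses of Proposition \ref{prop:reduce} on $\vxi=(\xi_1,\dots,\xi_d)$ define an open set of full measure, both for fixed $\alpha$ and when $\alpha$ varies. For fixed $\alpha$, the change of variables $(a_i,b_i)\mapsto(a_i,\beta_i)$ is a measure preserving homeomorphism of $((0,1)\times\T)^d$. By Theorem \ref{thm:B} and Fubini's theorem, for almost every $\vb$ we have $\Omega(x\one+\vb)=\cW_\alpha$ for almost every $x$. This gives Theorem \ref{thm:web}. The same change of variables is a homeomorphism jointly in $(\alpha,\vxi)$. Since $\R\setminus\Q$ is a dense $G_\delta$ subset of $\R$, both assertions of Theorem \ref{thm:generic} follow from Theorem \ref{thm:C}.
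\end{proof}

\subsection{The shape of the web}

\begin{proof}[Proof of Corollary \ref{cor:shape}]
It suffices to prove the corresponding statements about $\cW_\alpha$.

(1) The series $\sum r_j^2$ converges exactly when $\Gamma=\emptyset$ and $\NN=1$, and then $\cW_\alpha=\cR$. If $\NN\ge2$, or if $\Gamma\ne\emptyset$ (so that $\inf Z=0$), then $\cW_\alpha$ contains $[\vv_1+\vv_2]$. This point is not in $\cR$, since $d\ge3$.

(2) The vector $\one$ and an edge of the cube span a subspace of dimension at most three. So $\cW_\alpha$ is contained in finitely many planes, and its dimension is at most two. If $\NN=1$ and $\Gamma\subset\{\infty\}$, then $Z\subset\Z$ and $\cW_\alpha$ is a countable union of segments. Otherwise $\cW_\alpha$ contains the points $[z\one+\vv_1+\vartheta\vv_2]$ for all $\vartheta\in[0,1]$ and all $z$ in some non-degenerate interval, and these fill a two-dimensional quadrilateral.

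(3) The points $\vy\in\cS$ with three distinct coordinates form an open dense set. Such a point has exactly one representation $[z\one+\vw]$ with $z\ge0$ and $\vw\in E$. In it, $\vw$ is a permutation of $(1,\vartheta,0)$ for some $0<\vartheta<1$, and
\[
 z=\frac{\min_iy_i}{\max_iy_i-\min_iy_i}.
\]
This is a continuous function of $\vy$ which takes every value in $[0,\infty)$. Hence $\vy\in\cW_\alpha$ if and only if $\NN\ge2$ or $z\in\overline Z$. As $\cW_\alpha$ is closed, the claim follows.
\end{proof}

\end{document}
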